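\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\title[Collapsing rings by the maximum principle]{Collapsing-ring blowup for the Keller-Segel system by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel system in dimension $d\geq 3$. Collot, Ghoul, Masmoudi and Nguyen proved that an open set of bounded radial data leads to type II blowup on a ring that collapses to the origin. We give a short proof of their theorem. Instead of linearizing around the Burgers traveling wave, we estimate the Burgers flux of the partial mass, whose equation has no translation mode. One explicit supersolution then controls the solution both inside and outside the ring, and no spectral theory, energy estimate or gluing is needed. The open set is an explicit ball of $L^\infty$, and the profile is approached at the rate $(T-t)^{1-2/d}$.
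\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ring singularities for the parabolic-elliptic Keller-Segel system}

The subject of this paper is the system
\begin{equation}\label{KS}
\left\{\begin{aligned}
\pa_t u&=\nabla\cdot(\nabla u-u\nabla\Phi_u),\\
-\Delta\Phi_u&=u,
\end{aligned}\right.\qquad\text{in }\Rb^d.
\end{equation}
It describes a density $u$ of cells, or of gravitating particles, which diffuse and attract each other; see \cite{KS} and the survey \cite{Ho}. Every radial $u_0\in L^\infty(\Rb^d)$ generates a unique maximal solution, and its lifespan $T$ can be finite only if $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ (see \cite{GMS,CS} and Appendix \ref{app}). The blowup is of type I if $(T-t)\|u(t)\|_{L^\infty}$ stays bounded, and of type II otherwise.

For $d=2$ the scaling of \eqref{KS} preserves the mass, and the stable singularity is a concentrating stationary state of mass $8\pi$ \cite{HV,RS,CGMN2}. For $d\geq3$ the mass is supercritical and several mechanisms coexist. There are self-similar type I solutions \cite{HMV98,BCKSV}, one of which is known to be stable \cite{GS,CZ}. Type II solutions can concentrate a stationary state when $d\geq11$ (see \cite{HQSW} and its references), or concentrate along a circle in the axisymmetric setting when $d=3$ \cite{HNS,BDDM}.

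We are interested in another type II scenario, in which a thin spherical shell, called the ring, falls into the origin. Herrero, Medina and Vel\'azquez \cite{HMV97} described it for $d=3$ by matched asymptotics; see also \cite{BCKSV}. Its existence and radial stability for all $d\geq 3$ were proved by Collot, Ghoul, Masmoudi and Nguyen \cite[Theorem 1.1]{CGMN}, and we know of no other proof. We reprove their theorem in the following quantitative form. Let
\[
W(\xi)=\frac18\cosh^{-2}\Big(\frac\xi4\Big),\qquad \gamma=1-\frac2d .
\]

\begin{theorem}[Stable collapsing-ring blowup]\label{thm}
Let $d\geq3$, let $R_0>0$ be small enough depending on $d$, and set
\[
U_0(x)=\frac{1}{R_0^{2d-2}}\,W\Big(\frac{|x|^d-R_0^d}{d\,R_0^{2d-2}}\Big),\qquad
\Oc=\big\{u_0\in L^\infty(\Rb^d)\text{ radial}:\ \|u_0-U_0\|_{L^\infty}<1\big\}.
\]
For every $u_0\in\Oc$, the solution of \eqref{KS} has a type II blowup at a finite time $T=T(u_0)>0$. It takes the form
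\begin{equation}\label{decomp}
u(x,t)=\frac{M(t)}{R^{d-1}(t)\lambda(t)}\Big[W\Big(\frac{|x|-R(t)}{\lambda(t)}\Big)+\tilde u(x,t)\Big],\qquad \lambda(t)=\frac{R^{d-1}(t)}{M(t)},
\end{equation}
where, for some $M_\infty=M_\infty(u_0)>0$,
\begin{gather}
M(t)=M_\infty+O(T-t),\qquad R(t)=\Big(\frac d2M_\infty(T-t)\Big)^{\frac1d}\big(1+O((T-t)^\gamma)\big),\label{laws}\\
\|\tilde u(t)\|_{L^\infty(\Rb^d)}=O((T-t)^\gamma).\label{rate}
\end{gather}
The maps $u_0\mapsto T(u_0)$ and $u_0\mapsto M_\infty(u_0)$ are continuous on $\Oc$.
\end{theorem}

\begin{remark}
The set $\Oc$ is open among bounded radial functions. It contains smooth nonnegative data with compact support, as well as data that change sign or have infinite mass. The statement in \cite{CGMN} is the one above with a different open set and with $o(1)$ in place of the error terms.
\end{remark}

\noindent\textbf{Comments.}
\emph{(i) Comparison with the original proof.} In \cite{CGMN} the partial mass is linearized around the Burgers traveling wave. The linearized operator has a kernel, due to translations. Near the ring, the remainder is therefore controlled through orthogonality conditions, a spectral gap, coercivity in exponentially weighted spaces and an energy estimate. Away from the ring it is controlled by supersolutions. The two kinds of bounds are then glued on overlapping zones by parabolic regularization. The present proof has no spectral, energy or gluing step. Beyond the local Cauchy theory, it uses only the weak maximum principle and scalar ordinary differential equations, and it invokes no result of \cite{CGMN}.

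\smallskip
\noindent\emph{(ii) Origin of the tools.} From \cite{HMV97,CGMN} we take the scenario and the profile. From \cite{CGMN} we also take the bootstrap scheme, the idea of reading $M$ from an average outside the ring, and the idea of bounding the derivative of the partial mass there by comparison. The partial mass as a function of the enclosed volume appears in \cite{JL}. The use of the maximum principle for viscous shocks goes back to Il'in and Oleinik \cite{IO}, and the flux is a classical unknown for viscous conservation laws. Applying the maximum principle to a combination of a solution and its gradient is the method of Friedman and McLeod \cite{FM}, used for \eqref{KS} in \cite{SW}. At the linear level, passing to the flux is a Darboux conjugation, a device familiar in blowup analysis \cite{RR}. Our position parameter is an averaged characteristic, in the spirit of \cite{Da} and of the shifts of \cite{KV}. What is new here is the way these tools combine to close the problem in $L^\infty$.

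\subsection{Ideas of the proof}

\subsubsection*{A Burgers equation} In the variable $z=|x|^d/d$, the partial mass $m=\int_0^zu$ solves
\[
m_t=a(z)m_{zz}+mm_z,\qquad a(z)=(dz)^{1+\gamma}.
\]
The ring is a viscous shock from $0$ to $M$, located at $z=Z(t)$ and moving at speed $-M/2$. Its width is $A=a(Z)$. Since $d\geq3$, the relative width $\nu=A/Z$ tends to $0$ with $Z$. It is the only small parameter of the proof.

\subsubsection*{The flux} The shock profiles, wherever they are centered, solve $Am_z=\frac12m(M-m)$. We measure the distance to this family by
\[
w=Au-\tfrac12m(M-m).
\]
If $a=A$ and $M$ were constants, we would have $w_t=Aw_{zz}+mw_z$. This equation has no zeroth order term. In the frame of the shock it carries information inwards from both sides, so $w$ inherits the size that it has outside the ring, where it is small.

\subsubsection*{One supersolution} This is made quantitative by $\Gamma=1/\cosh(\xi/4)$, with $\xi=(z-Z)/A$, which is a strict supersolution across the whole shock. A first comparison gives $u\leq 2+\Gamma/A$, from which $M$ converges. A second one gives $w=O(\nu)$. The profile is then recovered at each fixed time by integrating a first order equation in $\xi$.

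\section{Formulation of the problem}\label{sec:form}

We write $f\lesssim g$, or $f=O(g)$, when $|f|\leq Cg$ with $C$ depending only on $d$. The number $R_0$ is always assumed small enough in terms of $d$. Dots denote time derivatives of functions of $t$ alone. We fix $u_0\in\Oc$ and let $u$ be the maximal solution, defined on $[0,T)$.

\subsection{The volume variable}

We regard radial functions as functions of $z=|x|^d/d$, and set
\[
m(z,t)=\int_0^zu(z',t)\,dz'=\frac1{|\mathbb S^{d-1}|}\int_{|y|\leq|x|}u(y,t)\,dy,\qquad a(z)=(dz)^{1+\gamma}=|x|^{2d-2}.
\]
Then $\nabla\Phi_u=-m\,x/|x|^d$. On radial functions, $\Delta=\pa_z\,a\,\pa_z$ and $\nabla\Phi_u\cdot\nabla=-m\pa_z$. Thus \eqref{KS} reads $u_t=(au_z+mu)_z$, and by integration
\begin{equation}\label{eq:m}
m_t=au_z+mu .
\end{equation}
All comparison arguments in Section \ref{sec:control} concern the linear operator
\[
\Pc=\pa_t-\Delta+\nabla\Phi_u\cdot\nabla=\pa_t-a\pa_z^2-(m+a')\pa_z,
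\]
whose maximum principle on $\Rb^d$ is recalled in Lemma \ref{lem:max}. From \eqref{KS} and \eqref{eq:m},
\begin{equation}\label{eq:P}
\Pc u=u^2,\qquad \Pc m=-a'u,\qquad \Pc\big(\tfrac12m^2\big)=-a'mu-au^2 .
\end{equation}

\subsection{The parameters and the flux}

Let $Z_0=R_0^d/d$. We define the position $Z(t)$ of the ring as the maximal solution of
\begin{equation}\label{def:Z}
\dot Z=-\frac12\int_{-1}^1m\big(Z+a(Z)\xi,t\big)\,d\xi,\qquad Z(0)=Z_0,
\end{equation}
in the range $0<a(Z)<Z$. This makes sense because $m$ is continuous up to $t=0$ and Lipschitz in $z$, uniformly on compact subintervals of $[0,T)$. We then set
\begin{equation}\label{def:par}
A=a(Z),\qquad \nu=\frac AZ=d^{1+\gamma}Z^\gamma,\qquad \xi=\frac{z-Z}{A},\qquad M=\int_2^3m(Zy,t)\,dy .
\end{equation}
We write $A_0$, $\nu_0$ for the initial values of $A$, $\nu$. The flux is
\begin{equation}\label{def:w}
w=Au-\tfrac12m(M-m).
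\end{equation}
By \eqref{eq:P}, it satisfies
\begin{equation}\label{eq:w}
\Pc w=(A-a)u^2+\big(\dot A+a'(\tfrac12M-m)\big)u-\tfrac12\dot Mm .
\end{equation}
The two terms $Au^2$ and $au^2$, which are the largest ones in the ring, cancel at $z=Z$.

\subsection{The traveling wave and the barrier}

Let
\[
Q(\xi)=\frac12+\frac12\tanh\frac\xi4,\qquad \Gamma(\xi)=\frac1{\cosh(\xi/4)},\qquad\text{so that}\quad W=Q'=\frac12Q(1-Q)=\frac18\Gamma^2 .
\]
We have $\Gamma'=-\frac14\tanh(\xi/4)\,\Gamma$ and $\Gamma''=\frac1{16}(2\tanh^2(\xi/4)-1)\Gamma$. Hence
\begin{equation}\label{eq:Gamma}
-\Gamma''-\Big(Q-\frac12\Big)\Gamma'=\frac{\Gamma}{16},\qquad |\Gamma'|\leq\frac\Gamma4,\qquad|\Gamma''|\leq\frac\Gamma{16}.
\end{equation}
This identity replaces the spectral gap of size $1/16$ used in \cite{CGMN}, whose study goes back to \cite{Sa}. Note also that $e^{-|\xi|/4}\leq\Gamma\leq2e^{-|\xi|/4}$. Since $A$ is a constant times a power of $\nu$, we have, whenever $Z\leq Z_0$,
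\begin{equation}\label{tail}
(1+\xi^2)\,\Gamma(\xi)\leq A^3\qquad\text{for }|\xi|\geq\nu^{-1/2}.
\end{equation}
This applies in particular for $z\geq2Z$, where $\xi\geq1/\nu$. From now on $Q$, $W$ and $\Gamma$ are evaluated at $\xi=(z-Z(t))/A(t)$ unless another argument is shown.

\subsection{Bootstrap regime}

\begin{definition}[Trapped solutions]\label{def:trap}
Let $\ep=1/100$ and $0<t_1<T$. The solution is \emph{trapped up to $t_1$} if $Z$ is defined on $[0,t_1]$ and
\begin{equation}\label{boot}
|m-Q|\leq\ep,\qquad|Au-W|\leq\ep\qquad\text{for }0<t\leq t_1,\quad 0\leq z\leq3Z(t).
\end{equation}
\end{definition}

Let us check that this holds for small $t_1$. We have $U_0=W/A_0$ at $t=0$, so $\int_0^zU_0=Q(\xi)-Q(-1/\nu_0)$, and $Q(-1/\nu_0)\leq A_0^3$ by \eqref{tail}. Moreover, the way the initial datum is attained (Appendix \ref{app}) gives
\begin{equation}\label{init0}
|u(t)-U_0|\leq1+o(1)\qquad\text{as }t\to0,\text{ locally uniformly in }x.
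\end{equation}
Consequently,
\begin{equation}\label{init}
|m-Q|+|Au-W|\lesssim Z_0\qquad\text{for }0\leq z\leq3Z(t)\text{ and all sufficiently small }t>0 .
\end{equation}
This implies \eqref{boot} for small $t_1$. As $Q$ has mean $1/2$ on $[-1,1]$, it also gives
\begin{equation}\label{initpar}
M(0)=1+O(Z_0),\qquad \dot Z(0)=-\tfrac12+O(Z_0).
\end{equation}

The theorem will follow from the next proposition, which is proved in Section \ref{sec:end}.

\begin{proposition}[The solution stays trapped]\label{prop}
The solution is trapped up to every $t_1<T$, and for $0<t<T$,
\begin{gather}
-1\leq u\leq2+\Gamma/A\qquad\text{on }\Rb^d,\label{est:u}\\
|\dot M|\lesssim1,\qquad|M-1|\lesssim Z_0,\label{est:M}\\
|\dot Z+M/2|\lesssim\nu,\label{est:Z}\\
|m-MQ(M\xi)|+|Au-M^2W(M\xi)|\lesssim\nu\qquad\text{for }0\leq z\leq3Z.\label{est:prof}
\end{gather}
\end{proposition}

\section{Control of the solution in the bootstrap regime}\label{sec:control}

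In Sections \ref{sec:apriori}--\ref{sec:prof} the solution is assumed trapped up to some $t_1<T$, and all statements refer to $0<t\leq t_1$. We prove \eqref{est:u}--\eqref{est:prof} in this order.

\subsection{A priori bounds}\label{sec:apriori}

By \eqref{def:Z} and \eqref{boot},
\begin{equation}\label{speed}
|\dot Z+\tfrac12|\leq\ep .
\end{equation}
So $Z$ decreases, and $t_1\leq3Z_0$ because $Z$ is positive. From $a'(Z)=(1+\gamma)\nu$ and $A\dot\nu=\gamma\nu^2\dot Z$ we get
\begin{equation}\label{small}
Z\leq\nu\leq\nu_0,\qquad A=\nu Z\leq\nu^2,\qquad-2\nu\leq\dot A\leq0,\qquad|A\dot\nu|\leq\nu^2 .
\end{equation}
We also have
\begin{equation}\label{coef}
|m|\leq2,\qquad\nu|\xi|\leq2,\qquad a'\lesssim\nu,\qquad|a-A|\lesssim\nu A|\xi|\qquad\text{for }0\leq z\leq3Z .
\end{equation}
Finally $\Pc(-1-u)=-u^2\leq0$, so \eqref{init0} and Lemma \ref{lem:max} give $u\geq-1$. Hence $m\geq-z$.

\begin{lemma}[The supersolution]\label{lem:super}
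On the whole space, $A\,\Pc\Gamma\geq\frac1{20}\Gamma-A^2$.
\end{lemma}

\begin{proof}
The chain rule gives
\[
A\,\Pc\Gamma=-\frac aA\Gamma''-\big(m+\dot Z+a'+\dot A\xi\big)\Gamma' .
\]
Suppose first that $|\xi|\leq\nu^{-1/2}$, so that $z\leq 2Z$. By \eqref{small} and \eqref{coef}, the quantities $a/A-1$, $a'$ and $\dot A\xi$ are $O(\nu^{1/2})$. By \eqref{boot} and \eqref{speed}, $m+\dot Z$ is within $2\ep$ of $Q-\frac12$. Thus \eqref{eq:Gamma} yields
\[
A\,\Pc\Gamma\geq\Big(\frac1{16}-\frac\ep2-C\nu^{1/2}\Big)\Gamma\geq\frac\Gamma{20}.
\]
Suppose now that $|\xi|\geq\nu^{-1/2}$. Since $z\leq Z(1+|\xi|)$, we have $a/A\leq(1+|\xi|)^2$ and $a'\leq1+|\xi|$. Moreover $-m\Gamma'\geq-(1+|\xi|)\Gamma$. Indeed $|m|\leq2$ if $\xi<0$, while $\Gamma'<0$ and $m\geq-z$ if $\xi>0$. Therefore, by \eqref{tail},
\[
A\,\Pc\Gamma-\frac\Gamma{20}\geq-C(1+\xi^2)\Gamma\geq-CA^3\geq-A^2.\qedhere
\]
\end{proof}

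\subsection{The density and the mass of the ring}

\begin{lemma}[Global bound on the density]\label{lem:u}
Estimate \eqref{est:u} holds.
\end{lemma}

\begin{proof}
Only the upper bound remains to be proved. Let $\bar u=1+10t+\Gamma/A$, and note that $10t\leq1$. By Lemma \ref{lem:super} and $\dot A\leq0$,
\[
\Pc\bar u\geq9+\frac{\Gamma}{20A^2},\qquad\text{whereas}\qquad\bar u^2\leq8+\frac{2\Gamma^2}{A^2}.
\]
So $\Pc\bar u\geq\bar u^2$ wherever $\Gamma\leq1/40$. This includes every point where $u>\bar u$. For $z\geq3Z$, this follows from \eqref{tail}. For $z\leq3Z$, \eqref{boot} gives $\Gamma<Au\leq\Gamma/8+\ep$ at such a point, whence $\Gamma<8\ep/7<1/40$.

Thus $g=u-\bar u$ satisfies $\Pc g\leq(u+\bar u)g$ on $\{g>0\}$. Since $\bar u(0)\geq1+U_0$, we conclude from \eqref{init0} and Lemma \ref{lem:max} that $g\leq0$.
\end{proof}

\begin{lemma}[Modulation of the mass]\label{lem:M}
Estimate \eqref{est:M} holds. In addition,
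\begin{equation}\label{rough}
|w|\lesssim\nu+\Gamma\qquad\text{for }0\leq z\leq3Z .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{est:u} and \eqref{tail}, $|u|\leq3$ on $[2Z,3Z]$. We differentiate $M$, use \eqref{eq:m} and integrate by parts:
\[
Z\dot M=\big[au\big]_{2Z}^{3Z}+\int_{2Z}^{3Z}\Big(m-a'+\dot Z\frac zZ\Big)u\,dz=O(A+Z)=O(Z).
\]
Together with \eqref{initpar} and $t\leq3Z_0$, this proves \eqref{est:M}.

Next we integrate \eqref{est:u} in $z$, using $\int_{|\xi|}^\infty\Gamma\leq8\Gamma(\xi)$. Starting from $z=0$, where $m=0$, we get $|m|\lesssim Z+\Gamma$ on $[0,Z]$. Starting from a point of $[2Z,3Z]$ where $m=M$, we get $|m-M|\lesssim Z+\Gamma$ on $[Z,3Z]$. So $|m(M-m)|\lesssim Z+\Gamma$ on $[0,3Z]$. As $|Au|\leq2A+\Gamma$, \eqref{rough} follows.
\end{proof}

\subsection{Improved bound on the flux}

\begin{lemma}[Smallness of the flux]\label{lem:w}
For $0\leq z\leq3Z$ we have $|w|\lesssim\nu$.
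\end{lemma}

\begin{proof}
We insert \eqref{est:u}, \eqref{est:M}, \eqref{small} and \eqref{coef} in \eqref{eq:w}. Since $|\xi|\Gamma\lesssim1$, we find on $[0,3Z]$
\[
A|\Pc w|\lesssim\nu|\xi|(A^2+\Gamma^2)+\nu(A+\Gamma)+A\lesssim\nu(\nu+\Gamma).
\]
By \eqref{init}, \eqref{est:M} and $W=\frac12Q(1-Q)$, we also have $|w|\lesssim Z_0$ there for small $t$. Recalling \eqref{rough}, we can fix $C_1=C_1(d)$ such that, on $[0,3Z]$,
\[
|w|\leq C_1(\nu+\Gamma),\qquad A|\Pc w|\leq C_1\nu(\nu+\Gamma),\qquad\text{and}\quad|w|\leq C_1\nu\ \text{ for small }t .
\]
Let $\Lambda=121C_1$ and $\bar w=\Lambda\nu(1+\Gamma)$. By Lemma \ref{lem:super} and \eqref{small},
\[
A\,\Pc\bar w=\Lambda A\dot\nu(1+\Gamma)+\Lambda\nu A\,\Pc\Gamma\geq\Lambda\nu\Big(\frac\Gamma{20}-3\nu\Big).
\]
Consider a point with $z\leq3Z$ and $|w|\geq\bar w$. There $C_1(\nu+\Gamma)\geq\Lambda\nu$, that is, $\Gamma\geq120\nu$. By \eqref{tail} the point is not on the boundary $z=3Z$. Furthermore, at this point,
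\[
A\,\Pc\bar w\geq\frac{\Lambda}{40}\nu\Gamma\geq3C_1\nu\Gamma\geq A|\Pc w| .
\]
For either sign, let $g=\max(\pm w-\bar w,0)$ for $z\leq3Z$ and $g=0$ for $z>3Z$. We have shown that $g$ is continuous, vanishes for small $t$, and satisfies $\Pc g\leq0$ on $\{g>0\}$. By Lemma \ref{lem:max}, $g=0$. Hence $|w|\leq\bar w\leq2\Lambda\nu$.
\end{proof}

\subsection{The speed and the profile of the ring}\label{sec:prof}

\begin{lemma}[Modulation of the position]\label{lem:Z}
Estimate \eqref{est:Z} holds.
\end{lemma}

\begin{proof}
Let $p=-\dot Z-M/2$, and write $[f]=f(Z+A)-f(Z-A)$. We differentiate \eqref{def:Z} and use \eqref{eq:m}:
\begin{align*}
-2A\ddot Z&=\int_{Z-A}^{Z+A}\big(au_z+(m+\dot Z+\dot A\xi)u\big)\,dz\\
&=\big[au+\tfrac12m^2+\dot Zm\big]+\int_{Z-A}^{Z+A}(\dot A\xi-a')u\,dz .
\end{align*}
The bracket equals $[w]-p[m]+[(a-A)u]$. On $[Z-A,Z+A]$ we have $|u|\lesssim1/A$, $|a-A|\lesssim\nu A$ and $|\dot A\xi-a'|\lesssim\nu$. With Lemma \ref{lem:w} and $|A\dot M|\lesssim\nu$, we obtain
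\[
2A\dot p=-[m]\,p+O(\nu),\qquad\text{where}\quad[m]\geq\tanh\tfrac14-2\ep\geq\tfrac15\quad\text{by \eqref{boot}.}
\]
Let $K=K(d)$ be large. By \eqref{initpar}, $|p|<K\nu$ at $t=0$. At a first time where $|p|=K\nu$, we would have
\[
0\leq2A\frac d{dt}\big(|p|-K\nu\big)\leq-\frac K5\nu+C\nu+2K\nu^2<0,
\]
which is absurd. So $|p|<K\nu$ throughout.
\end{proof}

\begin{lemma}[Recovery of the profile]\label{lem:prof}
Estimate \eqref{est:prof} holds. Consequently \eqref{boot} holds with $\ep/2$ in place of $\ep$.
\end{lemma}

\begin{proof}
Fix $t$. Let $Q_M(\xi)=MQ(M\xi)$, so that $Q_M'=M^2W(M\xi)=\frac12Q_M(M-Q_M)$. By \eqref{est:M},
\begin{equation}\label{QM}
|Q_M-Q|+|Q_M'-W|\lesssim Z_0\qquad\text{on }\Rb .
\end{equation}
Regard $q=m-Q_M$ as a function of $\xi\in[-1/\nu,2/\nu]$. We must show that $|q|+|q'|\lesssim\nu$. The definition \eqref{def:w} of $w$ can be rewritten as
\begin{equation}\label{ode}
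q'+hq=w,\qquad h=\frac M2\tanh\frac{M\xi}4+\frac q2 .
\end{equation}
By \eqref{boot} and \eqref{QM}, $|q|\leq2\ep$. Since $\frac12\tanh\frac14>0.12$, it follows that $|h|\leq1$, that $h\geq\frac1{10}$ for $\xi\geq1$, and that $h\leq-\frac1{10}$ for $\xi\leq-1$.

By \eqref{def:Z}, the mean of $q$ on $[-1,1]$ is $-\dot Z-M/2$, which is $O(\nu)$. So $q=O(\nu)$ at some point of $[-1,1]$, and then on all of $[-1,1]$ by \eqref{ode}, Lemma \ref{lem:w} and Gronwall's lemma. For $|\xi|\geq1$, \eqref{ode} shows that $|q|$ decreases as $|\xi|$ increases, wherever $|q|>10\sup_{z\leq 3Z}|w|$. Thus $|q|\lesssim\nu$ on the whole interval, and $|q'|\lesssim\nu$ by \eqref{ode}. This is \eqref{est:prof}. Combined with \eqref{QM}, it gives $|m-Q|+|Au-W|\lesssim\nu_0$, which is less than $\ep/2$ for $R_0$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop} and of the main theorem}\label{sec:end}

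\begin{proof}[Proof of Proposition \ref{prop}]
Let $t^*$ be the supremum of the times $t_1<T$ up to which the solution is trapped. By \eqref{init}, $t^*>0$. Suppose that $t^*<T$. Then $|u|\leq K$ on $(0,t^*]$ for some $K$, so that $|\dot Z|\leq2KZ$ by \eqref{def:Z}. Hence $Z$ remains in a compact subset of $(0,Z_0]$ and extends beyond $t^*$. By Lemma \ref{lem:prof}, \eqref{boot} holds with $\ep/2$ up to $t^*$. These bounds only involve a compact region of $\Rb^d$, so by continuity they hold with $\ep$ slightly beyond $t^*$, a contradiction. Therefore $t^*=T$, and Lemmas \ref{lem:u}--\ref{lem:prof} give the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Step 1.} \emph{The blowup law.} Proposition \ref{prop} and \eqref{speed} give $T\leq3Z_0$. So $u$ becomes unbounded as $t\to T$, and \eqref{est:u} forces $Z(t)\to0$. By \eqref{speed} and \eqref{est:M}, $M$ has a limit $M_\infty\geq1/2$, and
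\begin{equation}\label{unif}
\tfrac13(T-t)\leq Z(t)\leq T-t,\qquad|M(t)-M_\infty|\lesssim T-t .
\end{equation}
In particular $\nu\lesssim(T-t)^\gamma$. Integrating \eqref{est:Z} from $t$ to $T$ gives
\[
Z(t)=\tfrac12M_\infty(T-t)\big(1+O((T-t)^\gamma)\big).
\]
We define $R=(dZ)^{1/d}$ and obtain \eqref{laws}.

\smallskip
\noindent\textbf{Step 2.} \emph{The remainder.} Let $\lambda=R^{d-1}/M$ and $\eta=(|x|-R)/\lambda$. Since $A=R^{2d-2}$, the prefactor in \eqref{decomp} is $M^2/A$, and
\[
\tilde u=\big(M^{-2}Au-W(M\xi)\big)+\big(W(M\xi)-W(\eta)\big).
\]
The first term is $O(\nu)$ for $z\leq3Z$ by \eqref{est:prof}. For $z\geq3Z$ it is $O(A)$, by \eqref{est:u}, \eqref{tail} and $W(M\xi)\leq\Gamma(\xi)$. For the second term, we factor $|x|^d-R^d$ and get
\[
M\xi=\sigma\eta,\qquad\sigma=\frac1d\sum_{j=0}^{d-1}\Big(\frac{|x|}R\Big)^j\geq\frac1d .
\]
Here $|x|/R=1+\eta\lambda/R$ and $\lambda/R=\nu/(dM)\leq\nu$, so $|\sigma-1|\lesssim\nu(1+|\eta|)^{d-1}$. As $|W'(s)|\lesssim e^{-|s|/2}$, the mean value theorem yields
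\[
|W(\sigma\eta)-W(\eta)|\lesssim\nu(1+|\eta|)^de^{-|\eta|/(2d)}\lesssim\nu .
\]
This proves \eqref{rate}. It follows that $\|u(t)\|_{L^\infty}\sim M_\infty^2/(8A)$. Since $(T-t)/A\geq1/\nu\to\infty$, the blowup is of type II.

\smallskip
\noindent\textbf{Step 3.} \emph{Continuity.} Let $u_{0,n}\to u_0$ in $\Oc$, and index by $n$ the corresponding quantities. Fix $t_1\in(0,T)$. Let $t_n$ be the largest time in $[0,t_1]\cap[0,T_n)$ at which $Z_n\geq Z(t_1)/2$. It exists because $Z_n$ decreases from $Z_0$ to $0$. By \eqref{est:u}, $u$ and $u_n$ are bounded on $(0,t_n]$ independently of $n$. So \eqref{stab} gives $|m_n-m|\leq\delta_nz$ on $[0,t_n]$, with $\delta_n\to0$.

Gronwall's lemma applied to \eqref{def:Z} now shows that $\sup_{[0,t_n]}|Z_n-Z|\to0$. For large $n$ we thus have $Z_n(t_n)>Z(t_1)/2$, which forces $t_n=t_1$. Hence $Z_n(t_1)\to Z(t_1)$ and $M_n(t_1)\to M(t_1)$. The constants in \eqref{unif} are the same for all data in $\Oc$, so
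\[
\limsup_{n\to\infty}\big(|T_n-T|+|M_{\infty,n}-M_\infty|\big)\lesssim Z(t_1).
\]
Letting $t_1\to T$ completes the proof.
\end{proof}

\appendix

\section{The Cauchy problem and the maximum principle}\label{app}

The facts below are standard; see \cite{GMS,CS} for the Cauchy problem with nonnegative data. We include the arguments because our data may change sign and the drift may be unbounded.

By a solution on $[0,T)$ with radial datum $u_0\in L^\infty(\Rb^d)$ we mean a radial function $u\in C^{2,1}(\Rb^d\times(0,T))$ that solves \eqref{KS} with $\nabla\Phi_u=-m\,x/|x|^d$, is bounded on $\Rb^d\times(0,t_1]$ for each $t_1<T$, and satisfies $u(t)-e^{t\Delta}u_0\to0$ locally uniformly as $t\to0$. Then $m$ is continuous up to $t=0$, and $|\nabla\Phi_u|\leq\|u(t)\|_{L^\infty}|x|$. For $u_0\in\Oc$, \eqref{init0} follows from $|e^{t\Delta}(u_0-U_0)|\leq1$ and $e^{t\Delta}U_0\to U_0$.

\begin{lemma}[Maximum principle]\label{lem:max}
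Let $u$ be a solution and $t_1<T$. Let $g$ be continuous and bounded above on $\Rb^d\times(0,t_1]$, with $\limsup_{t\to0}\sup_{|x|\leq\rho}g\leq0$ for every $\rho$. Assume that on $\{g>0\}$ the function $g$ is $C^{2,1}$ and satisfies $\Pc g\leq Lg$ for some constant $L$. Then $g\leq0$.
\end{lemma}

\begin{proof}
Let $K$ bound $|u|$ on $(0,t_1]$. Take $\mu>|L|+2d+2K$ and $\delta>0$, and set $G=e^{-\mu t}g-\delta(1+|x|^2)$. This function is negative for large $|x|$ and for small $t$. If it were positive somewhere, it would have a positive maximum, at which
\[
0\leq\Pc G\leq(L-\mu)e^{-\mu t}g+\delta(2d+2K|x|^2)\leq(L-\mu+2d+2K)\,\delta(1+|x|^2)<0 .
\]
So $G\leq0$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}[Cauchy problem]\label{lem:cauchy}
Each radial $u_0\in L^\infty(\Rb^d)$ generates a unique maximal solution, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ if $T<\infty$. If two solutions $u_1,u_2$ are bounded by $K$ on $(0,t_1]$, then
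\begin{equation}\label{stab}
|m_1-m_2|\leq e^{\mu t}\,\|u_1(0)-u_2(0)\|_{L^\infty}\,z\qquad\text{on }[0,t_1],\qquad\mu=2d^2+3K+1 .
\end{equation}
\end{lemma}

\begin{proof}
The difference $f=m_1-m_2$ solves $f_t=af_{zz}+m_1f_z+u_2f$. For $\delta>0$, let
\[
\phi=e^{\mu t}\big(\|u_1(0)-u_2(0)\|_{L^\infty}\,z+\delta(1+z^2)\big).
\]
Since $a\leq d^2(1+z^2)$ and $|m_1|\leq Kz$, we have $\phi_t-a\phi_{zz}-m_1\phi_z-u_2\phi\geq\phi>0$. Also $|f|<\phi$ at $t=0$, at $z=0$ and for large $z$. So $\pm f$ cannot touch $\phi$ for a first time. Letting $\delta\to0$ gives \eqref{stab}, and hence uniqueness.

For existence, let $K>\|u_0\|_{L^\infty}$. If $u_0$ is integrable, the equation
\[
u(t)=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(u\nabla\Phi_u)(s)\,ds
\]
is solved locally by contraction in $L^1\cap L^\infty$, because $\|\nabla\Phi_u\|_{L^\infty}\lesssim\|u\|_{L^1\cap L^\infty}$. The solution is radial, and classical for $t>0$. Its $L^1$ norm does not increase, as \eqref{KS} is in divergence form, and Lemma \ref{lem:max} gives $-K\leq u\leq K/(1-Kt)$. It therefore exists on $[0,1/(2K)]$, with $|u|\leq2K$.

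For general $u_0$, we apply this to $u_0\mathbf 1_{\{|x|\leq n\}}$. By interior parabolic estimates, a subsequence of these solutions converges in $C^{2,1}_{\rm loc}$ for $t>0$. The integral equation passes to the limit, and its last term is $O(K^2\sqrt t\,(1+|x|))$, so the datum is attained. The existence time $1/(2K)$ depends only on $K$, which gives the blowup criterion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and S. C. Venkataramani, \emph{Diffusion, attraction and collapse}, Nonlinearity 12 (1999), 1071--1098.

\bibitem{BDDM} F. Buseghin, J. D\'avila, M. del Pino and M. Musso, \emph{Finite-time blow-up for the three dimensional axially symmetric Keller-Segel system}, arXiv:2508.08103.

\bibitem{CS} L. D. Chabi and P. Souplet, \emph{Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller-Segel system in dimensions $n\geq3$}, arXiv:2601.14469.

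\bibitem{CGMN2} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, \emph{Refined description and stability for singular solutions of the 2D Keller-Segel system}, Comm. Pure Appl. Math. 75 (2022), 1419--1516.

\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, \emph{Collapsing-ring blowup solutions for the Keller-Segel system in three dimensions and higher}, J. Funct. Anal. 285 (2023), 110065; arXiv:2112.15518.

\bibitem{CZ} C. Collot and K. Zhang, \emph{On the stability of Type I self-similar blowups for the Keller-Segel system in three dimensions and higher}, arXiv:2406.11358.

\bibitem{Da} C. M. Dafermos, \emph{Generalized characteristics and the structure of solutions of hyperbolic conservation laws}, Indiana Univ. Math. J. 26 (1977), 1097--1119.

\bibitem{FM} A. Friedman and B. McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. 34 (1985), 425--447.

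\bibitem{GMS} Y. Giga, N. Mizoguchi and T. Senba, \emph{Asymptotic behavior of type I blowup solutions to a parabolic-elliptic system of drift-diffusion type}, Arch. Ration. Mech. Anal. 201 (2011), 549--573.

\bibitem{GS} I. Glogi\'c and B. Sch\"orkhuber, \emph{Stable singularity formation for the Keller-Segel system in three dimensions}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{HMV97} M. A. Herrero, E. Medina and J. J. L. Vel\'azquez, \emph{Finite-time aggregation into a single point in a reaction-diffusion system}, Nonlinearity 10 (1997), 1739--1754.

\bibitem{HMV98} M. A. Herrero, E. Medina and J. J. L. Vel\'azquez, \emph{Self-similar blow-up for a reaction-diffusion system}, J. Comput. Appl. Math. 97 (1998), 99--119.

\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Singularity patterns in a chemotaxis model}, Math. Ann. 306 (1996), 583--623.

\bibitem{Ho} D. Horstmann, \emph{From 1970 until present: the Keller-Segel model in chemotaxis and its consequences I}, Jahresber. Deutsch. Math.-Verein. 105 (2003), 103--165.

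\bibitem{HNS} T. Y. Hou, V. T. Nguyen and P. Song, \emph{Axisymmetric type II blowup solutions to the three-dimensional Keller-Segel system}, arXiv:2502.19775.

\bibitem{HQSW} T. Y. Hou, X. Qin, P. Song and Z. Wang, \emph{On the stability of type II blowup for the Keller-Segel system in high dimensions}, arXiv:2609.16467.

\bibitem{IO} A. M. Il'in and O. A. Oleinik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time}, Mat. Sb. 51 (1960), 191--216.

\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{KV} M.-J. Kang and A. F. Vasseur, \emph{$L^2$-contraction for shock waves of scalar viscous conservation laws}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 139--156.

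\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{RR} P. Rapha\"el and I. Rodnianski, \emph{Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang-Mills problems}, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012), 1--122.

\bibitem{RS} P. Rapha\"el and R. Schweyer, \emph{On the stability of critical chemotactic aggregation}, Math. Ann. 359 (2014), 267--377.

\bibitem{Sa} D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. 22 (1976), 312--355.

\bibitem{SW} P. Souplet and M. Winkler, \emph{Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\geq3$}, Comm. Math. Phys. 367 (2019), 665--681.

\end{thebibliography}

\end{document}
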